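\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{enumerate, amsmath, amsthm, amsfonts, amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{eg}[equation]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rad}{\operatorname{rad}}
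\newcommand{\gt}{\operatorname{time}}
\newcommand{\dimv}{\operatorname{\underline{dim}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\terminology}[1]{{\bf #1}}

\begin{document}

\title[Exact sequences over simple singularities]{Exact sequences of Cohen-Macaulay modules over simple singularities and Orlov spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which triples of maximal Cohen-Macaulay modules over a simple singularity of even dimension fit into a short exact sequence. The answer is given by tensor products for the Lie algebra of the same Dynkin type, and the tensor product multiplicity counts the irreducible components of the space of such sequences. This extends the theorem of Green and Klein from type A to types D and E. We then compute the generation time of every object of the singularity category in terms of Coxeter numbers. This gives the Orlov spectrum of every simple singularity, in every dimension.
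\end{abstract}

\section{Introduction}

A classical theorem of Green and Klein \cite{Klein} says that a short exact sequence of nilpotent $\CC[x]$-modules with prescribed Jordan types exists exactly when the corresponding Littlewood-Richardson coefficient is nonzero. It is one of the equivalent forms of Horn's problem on sums of Hermitian matrices (see the survey \cite{Fulton}). The ring $\CC[x]/(x^{n+1})$ is the simple singularity of type $A_n$ and dimension zero. By Kn\"orrer periodicity \cite{Knorrer}, the theorem therefore describes the exact sequences of maximal Cohen-Macaulay (MCM) modules over every type A singularity of even dimension.

In types D and E the indecomposable MCM modules and the almost split sequences have been known since the 1980s \cite{Auslander-1986,Knorrer}. To our knowledge, the general question of which modules are extensions of which has not been answered. A related gap concerns the Orlov spectrum \cite{Orlov}, which records how many cones are needed to build a triangulated category from each of its generators. Ballard, Favero, and Katzarkov \cite{BFK} bounded the Orlov spectrum of every isolated hypersurface singularity and computed it in type A. For types D and E we know only of general bounds \cite{BFK,Takahashi}.

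\subsubsection{Main theorems}
Let $R$ be a complex simple hypersurface singularity of even dimension $d \geq 2$ with Dynkin diagram $\Delta$, and let $\fg$ be the simple Lie algebra of type $\Delta$. The indecomposable non-free MCM modules $M_i$ are indexed by the vertices of $\Delta$. To an MCM module we attach a dominant weight of $\fg$:
\begin{align}
  \label{eq:weight}
  \wt\Big(R^{a} \oplus \bigoplus_{i \in \Delta} M_i^{a_i}\Big) = \sum_{i \in \Delta} a_i \omega_i.
\end{align}
A module is determined by its weight and its rank. Write $c_{\lambda\mu}^\nu$ for the multiplicity of the irreducible representation $V(\nu)$ in $V(\lambda) \otimes V(\mu)$.

\begin{Theorem}[Theorem \ref{thm:main} and Corollary \ref{cor:filtrations} in the main text]
  \label{thm:intro-sequences}
  Let $A$, $B$, $C$ be MCM modules of weights $\lambda$, $\nu$, $\mu$ with $\rk B = \rk A + \rk C$. There is an exact sequence
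  \begin{align}
    0 \rightarrow A \rightarrow B \rightarrow C \rightarrow 0
  \end{align}
  if and only if $c_{\lambda\mu}^\nu \neq 0$. The classes in $\Ext^1_R(C,A)$ with middle term $B$ form a locally closed subvariety with exactly $c_{\lambda\mu}^\nu$ irreducible components, each of dimension $\frac12\left(|\lambda+\mu|^2 - |\nu|^2\right)$.
\end{Theorem}

Now let $G$ be a non-free MCM module. Let $I$ be the set of vertices $i$ such that $M_i$ is a summand of $G$ or of its first syzygy. Let $h$ be the Coxeter number of $\Delta$, and let $h_I$ be the largest Coxeter number of a connected component of $\Delta \setminus I$. We put $h_I = 1$ if $I = \Delta$.

\begin{Theorem}[Theorems \ref{thm:time} and \ref{thm:spectra} in the main text]
  \label{thm:intro-orlov}
  The generation time of $G$ in the singularity category of $R$ is
  \begin{align}
    \label{eq:intro-time}
    \left\lfloor \frac{h-2}{h-h_I} \right\rfloor.
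  \end{align}
  The Orlov spectrum of a simple singularity of any dimension, even or odd, is as follows, where $s$ runs over the positive integers:
  \begin{align}
    \label{eq:table}
    \renewcommand{\arraystretch}{1.5}
    \begin{array}{c|c|c|c|c}
      A_n & D_n & E_6 & E_7 & E_8 \\ \hline
      \left\{ \left\lfloor \frac{n-1}{2s} \right\rfloor \right\} &
      \left\{ \left\lfloor \frac{n-2}{s} \right\rfloor \right\} &
      \{0,1\} & \{0,1,2\} & \{0,1,2\}
    \end{array}
  \end{align}
\end{Theorem}

\noindent The first column recovers the computation of \cite{BFK}. We do not classify exact sequences in odd dimensions.

\subsection{Description of our work}

\subsubsection{Exact sequences}
The singularity category of $R$ is equivalent to the category of projective modules over the preprojective algebra $\Pi$ of $\Delta$. An extension class thus becomes a map of $\Pi$-modules. The central point is that the middle term depends only on the dimension vector $\beta$ of the image of this map: its weight is $\lambda + \mu - \beta$ (Proposition \ref{prop:cone}). Classifying extensions then amounts to finding $\Pi$-modules with given dimension vector and bounded top and socle. The work of Lusztig, Kashiwara, and Saito counts the components of the variety of such modules.

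\subsubsection{Generation times}
The upper bound in \eqref{eq:intro-time} comes from the grading of $\Pi$. A morphism that is invisible to $G$ has degree at least $h-h_I$, and $\Pi$ vanishes above degree $h-2$. For the lower bound we use Theorem \ref{thm:intro-sequences}: fast generation would express a regular element of a compact Lie algebra as a short sum of very singular elements. One case in type $E_7$ is treated directly in $\Pi$.

\subsubsection{A remark about existing work}
Passing from an exact sequence to a module over the stable endomorphism algebra is an idea of Auslander and Reiten. For $\CC[x]/(x^n)$ the resulting link with preprojective algebras of type A was studied by Ringel and Zhang \cite{Ringel-Zhang}. Keller and Scherotzke \cite{Keller-Scherotzke} relate strata of graded quiver varieties to objects of derived categories in a similar spirit. Varieties whose components count tensor product multiplicities were constructed from quivers by Malkin \cite{Malkin} and Nakajima \cite{Nakajima}, and the count in Proposition \ref{prop:count} is known. What we add is the identification of this geometry with the stratification of $\Ext^1_R(C,A)$ by middle terms, and its consequences. Iima and Takahashi \cite{Iima-Takahashi} study the coarser question of which subcategories are closed under extensions.

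\section{Notation and preliminaries}

We work over $\CC$. Modules are finitely generated, and modules over noncommutative algebras are right modules.

\subsection{Some Lie theory}
\label{sec:lie}
We number the vertices of $\Delta$ as in Bourbaki. Write $\alpha_i$ for the simple roots and $\omega_i$ for the fundamental weights. The inner product is normalized by $(\alpha_i,\alpha_i) = 2$. The involution $i \mapsto i^*$ of $\Delta$ is defined by $\omega_{i^*} = -w_0\omega_i$. For a weight $\lambda$ we put $\lambda_i = (\lambda,\alpha_i)$, and we say that $\lambda$ is \terminology{supported on} $I$ if $\lambda_i = 0$ for all $i \notin I$. Write $Q_+$ for the monoid generated by the simple roots.

Let $\fk$ be the compact real form of $\fg$. Using the inner product, each dominant weight $\lambda$ determines an adjoint orbit $\cO_\lambda \subset \fk$. We use the standard moment map description of tensor products (see \cite{Berenstein-Sjamaar}): $V(m\nu)$ occurs in $V(m\lambda^1) \otimes \cdots \otimes V(m\lambda^t)$ for some $m \geq 1$ if and only if
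\begin{align}
  \label{eq:moment}
  \cO_\nu \subseteq \cO_{\lambda^1} + \cdots + \cO_{\lambda^t}.
\end{align}

\subsection{Preprojective algebras}
\label{sec:preprojective}
Choose an orientation of $\Delta$ and add a reverse arrow $\bar a$ for each arrow $a$. The \terminology{preprojective algebra} $\Pi = \Pi(\Delta)$ is the path algebra of this doubled quiver modulo $\sum_a (a \bar a - \bar a a)$. It is graded by path length. Write $e_i$ for the vertex idempotents and $S_i$ for the simple modules. For a module $N$ put $\dimv N = \sum_i \dim(Ne_i)\, \alpha_i$.

We need the following facts. For the first two see \cite{BBK,MOV}. The third is \cite[Lemma 1]{Crawley-Boevey}.
\begin{enumerate}[(P1)]
\item The algebra $\Pi$ vanishes in degrees greater than $h-2$. There is a linear form $\tau$ on $\Pi$, vanishing outside degree $h-2$, such that the pairing $(y,z) \mapsto \tau(yz)$ is nondegenerate.
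\item The projective module $e_i\Pi$ is injective. Its socle is $S_{i^*}$ and its dimension vector is $\omega_i + \omega_{i^*}$.
\item For any two modules $N$ and $N'$ we have
\begin{align*}
  \dim \Ext^1_\Pi(N,N') = \dim\Hom_\Pi(N,N') + \dim\Hom_\Pi(N',N) - (\dimv N, \dimv N').
\end{align*}
\end{enumerate}
We abbreviate the multiplicities of $S_i$ in the top and in the socle of $N$ by
\begin{align}
  \varepsilon_i(N) = \dim\Hom_\Pi(N,S_i), \qquad \varepsilon_i^*(N) = \dim\Hom_\Pi(S_i,N).
\end{align}

\subsubsection{Lusztig's varieties}
Let $\beta = \sum_i b_i\alpha_i \in Q_+$. Let $\Lambda(\beta)$ be the variety of $\Pi$-module structures on $\bigoplus_i \CC^{b_i}$ in which $e_i$ is the $i$-th projection. The group $\GL_\beta = \prod_i \GL_{b_i}$ acts on it. Lusztig \cite{Lusztig} showed that $\Lambda(\beta)$ is equidimensional with
\begin{align}
  \label{eq:lusztig-dimension}
  \dim\Lambda(\beta) = \dim \GL_\beta - \tfrac12(\beta,\beta).
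\end{align}
The functions $\varepsilon_i$ and $\varepsilon_i^*$ are upper semicontinuous. So for dominant weights $\lambda$ and $\mu$ we have an open subset
\begin{align}
  U(\beta;\lambda,\mu) = \left\{ N \in \Lambda(\beta) \mid \varepsilon_i(N) \leq \mu_i \text{ and } \varepsilon_i^*(N) \leq \lambda_i \text{ for all } i \right\}.
\end{align}
A component of $\Lambda(\beta)$ meets this subset exactly when the generic values of $\varepsilon_i$ and $\varepsilon_i^*$ on it satisfy these bounds.

Kashiwara and Saito \cite{Kashiwara-Saito} identify the components of $\Lambda(\beta)$ with the elements of weight $-\beta$ in the crystal $B(\infty)$. The generic values of $\varepsilon_i$ and $\varepsilon_i^*$ become the crystal functions with the same names. By \cite[\S\S 4, 8]{Kashiwara}, the crystal of $V(\lambda)$ consists of the $b \in B(\infty)$ with $\varepsilon_i^*(b) \leq \lambda_i$ for all $i$. Moreover, $V(\mu) \otimes V(\lambda)$ has one summand $V(\lambda+\mu+\wt b)$ for each such $b$ that also satisfies $\varepsilon_i(b) \leq \mu_i$ for all $i$. Together these results give the following.

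\begin{Proposition}[\cite{Kashiwara,Kashiwara-Saito}]
  \label{prop:count}
  The variety $U(\beta;\lambda,\mu)$ has exactly $c_{\lambda\mu}^{\lambda+\mu-\beta}$ irreducible components.
\end{Proposition}

\subsection{Simple singularities}
\label{sec:singularities}
Let $R = \CC[[x_0,\ldots,x_d]]/(f)$ be a simple singularity of type $\Delta$. Write $\cT = \cT(R)$ for the stable category of MCM modules. It is a $\Hom$-finite Krull-Schmidt triangulated category whose shift $[1]$ is inverse to the syzygy functor, and $[2] \cong \mathrm{id}$. By Buchweitz \cite{Buchweitz} it is equivalent to the singularity category, which is the bounded derived category modulo perfect complexes. For MCM modules $A$ and $C$ we have
\begin{align}
  \Ext^1_R(C,A) = \Hom_\cT(C,A[1]).
\end{align}
An extension with class $\xi$ and middle term $B$ gives an exact triangle
\begin{align}
  \label{eq:triangle}
  A \rightarrow B \rightarrow C \overset{\xi}{\rightarrow} A[1].
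\end{align}

\subsubsection{Even dimensions}
From now until \S\ref{sec:all-dimensions} we assume that $d \geq 2$ is even. By Kn\"orrer periodicity \cite{Knorrer}, $\cT$ is equivalent as a triangulated category to the stable category for $d=2$. Its indecomposable objects $M_i$ are then indexed by $\Delta$, and for $M = \bigoplus_i M_i$ there is an isomorphism $\End_\cT(M) \cong \Pi$ under which $e_i$ is the projection onto $M_i$ \cite{Auslander-1986,RVdB}. Hence
\begin{align}
  H = \Hom_\cT(M,-)
\end{align}
is an equivalence from $\cT$ to the category of projective $\Pi$-modules. It takes $M_i$ to $e_i\Pi$, and it takes triangles to long exact sequences. The weight \eqref{eq:weight} is a complete invariant of objects of $\cT$.

By Auslander-Reiten duality \cite{Auslander-1978}, the functor $[d-1] \cong [1]$ is a Serre functor on $\cT$. So $H(M_i[1])$ is dual to $\Hom_\cT(M_i,M) = \Pi e_i$, which makes it the injective hull of $S_i$. By (P2) we have $M_i[1] \cong M_{i^*}$. In particular, if $\wt A = \lambda$ and $\wt C = \mu$, then:
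\begin{align}
  \label{eq:cover-and-hull}
  \begin{aligned}
    &H(C) \text{ is the projective cover of } \textstyle\bigoplus_i S_i^{\mu_i}, \\
    &H(A[1]) \text{ is the injective hull of } \textstyle\bigoplus_i S_i^{\lambda_i}.
  \end{aligned}
\end{align}

\section{Exact sequences and tensor products}

Fix MCM modules $A$ and $C$ of weights $\lambda$ and $\mu$. For $\xi \in \Ext^1_R(C,A)$, let $N(\xi)$ be the image of
\begin{align}
  H(\xi) : H(C) \rightarrow H(A[1]).
\end{align}

\subsection{The middle term of an extension}

\begin{Proposition}
  \label{prop:cone}
  In the triangle \eqref{eq:triangle} we have $\wt B = \lambda + \mu - \dimv N(\xi)$.
\end{Proposition}

\begin{proof}
  Put $N = N(\xi)$. The surjection $H(C) \rightarrow N$ is the direct sum of a projective cover and a zero map. Likewise, $N$ lies in a direct summand of $H(A[1])$ that is an injective hull of $N$. Because $H$ is an equivalence, we obtain decompositions $C = C_0 \oplus C_1$ and $A = A_0 \oplus A_1$ in $\cT$ with the following properties. The only nonzero component of $\xi$ is a map $\xi_0 : C_0 \rightarrow A_0[1]$, the map $H(C_0) \rightarrow N$ is a projective cover, and $N \rightarrow H(A_0[1])$ is an injective hull. By \eqref{eq:cover-and-hull},
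  \begin{align}
    \label{eq:split-parts}
    (\wt C_1)_i = \mu_i - \varepsilon_i(N), \qquad (\wt A_1)_i = \lambda_i - \varepsilon_i^*(N).
  \end{align}
  Complete $\xi_0$ to a triangle
  \begin{align}
    A_0 \overset{u}{\rightarrow} B_0 \rightarrow C_0 \overset{\xi_0}{\rightarrow} A_0[1].
  \end{align}
  Then $B \cong B_0 \oplus A_1 \oplus C_1$ in $\cT$.

  The kernel of $H(u[1])$ is $N$, which contains the socle of $H(A_0[1])$. Therefore no component of $u[1]$ between indecomposable summands is an isomorphism. The shift is an equivalence, so the same holds for $u$. This means that the image of $H(u)$ lies in the radical of $H(B_0)$. That image is the kernel of $H(B_0) \rightarrow H(C_0)$, so
  \begin{align}
    H(B_0) \rightarrow H(C_0) \rightarrow N \rightarrow 0
  \end{align}
  is a minimal projective presentation. Using (P3), we get
  \begin{align}
    \label{eq:minimal-part}
    (\wt B_0)_i = \dim\Ext^1_\Pi(N,S_i) = \varepsilon_i(N) + \varepsilon_i^*(N) - (\dimv N,\alpha_i).
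  \end{align}
  Adding \eqref{eq:split-parts} and \eqref{eq:minimal-part} gives $(\wt B)_i = \lambda_i + \mu_i - (\dimv N,\alpha_i)$.
\end{proof}

\subsection{The variety of extensions with a given middle term}

For a dominant weight $\nu$, let $E_\nu \subseteq \Ext^1_R(C,A)$ be the set of classes whose middle term has weight $\nu$.

\begin{Theorem}
  \label{thm:main}
  The set $E_\nu$ is locally closed. It has exactly $c_{\lambda\mu}^\nu$ irreducible components, each of dimension $\frac12\left(|\lambda+\mu|^2-|\nu|^2\right)$. In particular, a triangle \eqref{eq:triangle} with $\wt B = \nu$ exists if and only if $c_{\lambda\mu}^\nu \neq 0$.
\end{Theorem}

\begin{proof}
  Put $\beta = \lambda+\mu-\nu$. If $\beta \notin Q_+$, then $c_{\lambda\mu}^\nu = 0$, and $E_\nu$ is empty by Proposition \ref{prop:cone}. So let $\beta = \sum_i b_i\alpha_i \in Q_+$. By the same proposition, $E_\nu$ is the locus where $H(\xi)$ has rank $b_i$ at each vertex $i$. It is therefore locally closed.

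  Let $X$ be the variety of triples $(N,p,j)$, where $N \in \Lambda(\beta)$, the map $p : H(C) \rightarrow N$ is a surjective homomorphism, and $j : N \rightarrow H(A[1])$ is an injective homomorphism. By \eqref{eq:cover-and-hull} we have
  \begin{align}
    \Hom_\Pi(H(C),N) = \bigoplus_i (Ne_i)^{\mu_i}, \qquad
    \Hom_\Pi(N,H(A[1])) = \bigoplus_i \left((Ne_i)^*\right)^{\lambda_i}.
  \end{align}
  These spaces do not depend on the point $N \in \Lambda(\beta)$. So $X$ is an open subset of $\Lambda(\beta) \times \CC^{(\lambda+\mu,\beta)}$.

  A surjection $p$ exists exactly when $\varepsilon_i(N) \leq \mu_i$ for all $i$. An injection $j$ exists exactly when $\varepsilon_i^*(N) \leq \lambda_i$ for all $i$. Thus the image of $X$ in $\Lambda(\beta)$ is $U(\beta;\lambda,\mu)$. By Proposition \ref{prop:count} and \eqref{eq:lusztig-dimension}, the variety $X$ has $c_{\lambda\mu}^\nu$ components, each of dimension $\dim\GL_\beta + \delta$, where
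  \begin{align}
    \delta = (\lambda+\mu,\beta) - \tfrac12(\beta,\beta) = \tfrac12\left(|\lambda+\mu|^2 - |\nu|^2\right).
  \end{align}

  Since $H$ is fully faithful, there is a morphism $\pi : X \rightarrow E_\nu$ sending $(N,p,j)$ to the class $\xi$ with $H(\xi) = jp$. A point of $\pi^{-1}(\xi)$ amounts to a choice of basis in each space $N(\xi)e_i$. So $\pi$ is surjective, and each fiber is a single free $\GL_\beta$-orbit.

  The group $\GL_\beta$ is connected, so each component $Z$ of $X$ is a union of fibers. Hence $\pi(Z)$ is an irreducible constructible set of dimension $\delta$. For distinct components $Z$ and $Z'$, the set $\pi(Z) \cap \pi(Z') = \pi(Z \cap Z')$ has dimension less than $\delta$. The closures of the sets $\pi(Z)$ in $E_\nu$ are therefore distinct, and they are the components of $E_\nu$.
\end{proof}

\begin{Corollary}
  \label{cor:filtrations}
  Let $A_1,\ldots,A_t$ and $B$ be MCM modules. Then $B$ has a filtration with successive quotients $A_1,\ldots,A_t$ if and only if $\rk B = \sum_a \rk A_a$ and $V(\wt B)$ occurs in $V(\wt A_1) \otimes \cdots \otimes V(\wt A_t)$. In particular, the order of the quotients does not matter.
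\end{Corollary}

\begin{proof}
  Extensions of MCM modules are MCM. By Theorem \ref{thm:main} and induction on $t$, the weights of the modules having such a filtration are exactly the highest weights of the summands of the tensor product. All these modules have rank $\sum_a \rk A_a$, and weight and rank determine a module.
\end{proof}

\begin{eg}
  Let $R$ be the surface singularity of type $D_4$. The module $M_2$ has rank two, and $M_1$, $M_3$, $M_4$ have rank one. The tensor square of the adjoint representation $V(\omega_2)$ has seven summands, with highest weights $2\omega_2$, $\omega_1+\omega_3+\omega_4$, $2\omega_1$, $2\omega_3$, $2\omega_4$, $\omega_2$, and $0$. So $\Ext^1_R(M_2,M_2)$ has seven irreducible strata:
  \begin{align*}
    \renewcommand{\arraystretch}{1.3}
    \begin{array}{c|c|c|c|c|c}
      \text{middle term} & M_2^2 & M_1 \oplus M_3 \oplus M_4 \oplus R & M_i^2 \oplus R^2 \ \ (i = 1,3,4) & M_2 \oplus R^2 & R^4 \\ \hline
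      \text{dimension} & 0 & 1 & 2 & 3 & 4
    \end{array}
  \end{align*}
\end{eg}

\subsection{Horn's problem and saturation}

Let $A$, $B$, $C$ have weights $\lambda$, $\nu$, $\mu$, and suppose that $\rk B = \rk A + \rk C$. Corollary \ref{cor:filtrations} and \eqref{eq:moment} give the following.

\begin{Corollary}
  There is an exact sequence $0 \rightarrow A^m \rightarrow B^m \rightarrow C^m \rightarrow 0$ for some $m \geq 1$ if and only if $\cO_\nu \subseteq \cO_\lambda + \cO_\mu$.
\end{Corollary}

\begin{Remark}
  By \cite{Berenstein-Sjamaar}, this condition is a finite list of linear inequalities in the multiplicities of the modules $M_i$. Suppose also that $\lambda+\mu-\nu$ lies in the root lattice. Then one can take $m=1$ in type A by the saturation theorem of Knutson and Tao \cite{Knutson-Tao}, and in type D by the recent preprint \cite{OpenAI}. In type E the same assertion is equivalent to the saturation conjecture of Kapovich and Millson \cite{Kapovich-Millson}, which we do not settle. None of this is used below.
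\end{Remark}

\section{Generation times and Orlov spectra}

\subsection{Some preliminaries on generation}

For classes of objects $\cA$ and $\cB$ in a triangulated category, let $\cA * \cB$ be the class of objects $Y$ admitting a triangle $Y' \rightarrow Y \rightarrow Y'' \rightarrow Y'[1]$ with $Y' \in \cA$ and $Y'' \in \cB$. For an object $G$, let $\langle G \rangle_0$ consist of the summands of finite sums of shifts of $G$. Let $\langle G \rangle_t$ consist of the summands of objects of $\langle G\rangle_{t-1} * \langle G\rangle_0$. Equivalently, $\langle G \rangle_{t-1}$ consists of the summands of objects of the $t$-fold product $\langle G\rangle_0 * \cdots * \langle G\rangle_0$ \cite[\S 2.2]{BVdB}.

The \terminology{generation time} $\gt(G)$ is the least $t$ for which $\langle G \rangle_t$ is the whole category. The \terminology{Orlov spectrum} is the set of all finite generation times.

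Fix a nonzero object $G$ of $\cT$. Then $\langle G\rangle_0$ consists of the sums of objects $M_i$ with $i \in I$, for a nonempty subset $I \subseteq \Delta$ with $I = I^*$. A morphism $\varphi$ is a \terminology{ghost} if $\Hom_\cT(M_i,\varphi) = 0$ for all $i \in I$. The ghost lemma says that any composite of $t$ ghosts whose source lies in $\langle G\rangle_{t-1}$ is zero (see \cite{Rouquier,BFK}).

Let $\cI \subseteq \Pi$ be the two-sided ideal generated by the $e_i$ with $i \in I$. Then
\begin{align}
  \label{eq:quotient}
  \Pi/\cI = \Pi(\Delta \setminus I).
\end{align}
An element $z \in e_j\Pi e_k = \Hom_\cT(M_k,M_j)$ is a ghost exactly when $z\cI = 0$.

\subsection{The upper bound}

\begin{Proposition}
  \label{prop:upper}
  If $t(h-h_I) > h-2$, then $\gt(G) \leq t-1$.
\end{Proposition}

\begin{proof}
  Apply (P1) to the components of $\Delta \setminus I$. By \eqref{eq:quotient}, the ideal $\cI$ contains all elements of degree at least $h_I-1$. Let $z \in e_j \Pi e_k$ be a ghost. Then $\tau(zy) = 0$ for every $y$ of degree at least $h_I - 1$. By (P1) for $\Delta$, the homogeneous components of $z$ of degree at most $h-h_I-1$ vanish. So $z$ lies in degrees at least $h-h_I$.

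  The components of a ghost between indecomposable summands are again ghosts. Since $\Pi$ vanishes above degree $h-2$, every composite of $t$ ghosts in $\cT$ is zero.

  We finish with the usual converse to the ghost lemma. Let $Y_0$ be any object. For $a = 1,\ldots,t$, define $Y_a$ by completing the evaluation map to a triangle
  \begin{align}
    \bigoplus_{i \in I} M_i \otimes_\CC \Hom_\cT(M_i,Y_{a-1}) \rightarrow Y_{a-1} \rightarrow Y_a \rightarrow.
  \end{align}
  Each map $Y_{a-1} \rightarrow Y_a$ is a ghost. By the octahedral axiom, their composite lies in a triangle $F \rightarrow Y_0 \rightarrow Y_t \rightarrow F[1]$ with $F \in \langle G\rangle_{t-1}$. The composite is zero, so $Y_0$ is a summand of $F$.
\end{proof}

\subsection{The lower bound}

\begin{Proposition}
  \label{prop:regular-sum}
  Suppose $\gt(G) \leq t-1$. Then there are dominant weights $\lambda^1,\ldots,\lambda^t$ supported on $I$ and elements $x_a \in \cO_{\lambda^a}$ such that $x_1 + \cdots + x_t$ is a regular element of $\fk$.
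\end{Proposition}

\begin{proof}
  The object $M$ is a summand of some $B$ in the $t$-fold product $\langle G\rangle_0 * \cdots * \langle G\rangle_0$. Every $M_i$ occurs in $B$, so $\wt B$ is regular. By Theorem \ref{thm:main} and induction, $V(\wt B)$ occurs in $V(\lambda^1) \otimes \cdots \otimes V(\lambda^t)$ for some weights supported on $I$. Now apply \eqref{eq:moment}.
\end{proof}

Put $t = \lfloor (h-2)/(h-h_I) \rfloor$. We will show that $\gt(G) \geq t$. There is nothing to prove if $t=0$. If $t = 1$, then $h_I \geq 2$, so $I \neq \Delta$ and $\langle G \rangle_0 \neq \cT$. We may therefore assume $t \geq 2$, which means
\begin{align}
  \label{eq:large-component}
  h_I \geq \frac h2 + 1.
\end{align}
Let $J$ be a component of $\Delta \setminus I$ with Coxeter number $h_I$. In all cases but the last, we check that a sum $x = x_1 + \cdots + x_t$ as in Proposition \ref{prop:regular-sum} cannot be regular.

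\subsubsection{Type $A_n$}
\label{sec:type-a}
Here $h = n+1$. By \eqref{eq:large-component}, $J$ contains more than half of the vertices. Since $J^*$ is also a component of $\Delta \setminus I$, we have $J = J^*$. So $J = \{s+1,\ldots,n-s\}$ for some $s \geq 1$, and $h - h_I = 2s$.

Each $x_a \in \mathfrak{su}(n+1)$ has an eigenspace of codimension at most $2s$. Since $2st \leq n-1$, these eigenspaces meet in dimension at least two. So $x$ has a repeated eigenvalue and is not regular.

\subsubsection{Type $D_n$}
\label{sec:type-d}
Here $n \geq 4$, $h = 2n-2$, and $h_I \geq n$. If $x \in \mathfrak{so}(2n)$ is regular, then all eigenspaces of $x^2$ on $\RR^{2n}$ are planes.

Suppose first that $J$ contains both $n-1$ and $n$. Then $J = \{s+1,\ldots,n\}$ for some $s \geq 1$, and $h-h_I = 2s$. Each $x_a$ has rank at most $2s$. Since $2st \leq 2n-4$, the kernel of $x$ has dimension at least four, and $x$ is not regular.

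Otherwise $J$ is a path with $h_I - 1 \geq n-1$ vertices. Then $I$ is $\{n-1\}$ or $\{n\}$, the integer $n$ is even because $I = I^*$, and $t = 2$. We can write $x_a = r_a\sigma_a$, where $r_a \in \RR$ and $\sigma_a$ is an orthogonal complex structure on $\RR^{2n}$. The symmetric operator $\Sigma = \sigma_1\sigma_2 + \sigma_2\sigma_1$ commutes with $\sigma_1$ and $\sigma_2$, and
\begin{align}
  x^2 = -(r_1^2+r_2^2) + r_1r_2\Sigma.
\end{align}
If $x$ were regular, every eigenspace of $\Sigma$ would be a plane stable under $\sigma_1$ and $\sigma_2$. On such a plane $\sigma_2 = \pm\sigma_1$, so $\Sigma = \mp 2$. There would then be at most two eigenspaces, which is impossible since $2n \geq 8$.

\subsubsection{Type E}
\label{sec:type-e}
The Coxeter numbers of $E_6$, $E_7$, $E_8$ are $12$, $18$, $30$. The pairs $(\Delta,J)$ with $J$ a proper connected subdiagram satisfying \eqref{eq:large-component} are
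\begin{align}
  (E_6,D_5), \quad (E_7,E_6), \quad (E_7,D_6), \quad (E_8,E_7).
\end{align}
In each of them $I$ is a single vertex and $t=2$. The first pair does not occur, because that vertex is not fixed by $i \mapsto i^*$.

For $(E_7,E_6)$, the centralizers of $x_1$ and $x_2$ in $\fk$ have dimension at least $79$. They meet in dimension at least $2 \cdot 79 - 133 = 25 > 7$, so $x$ is not regular. For $(E_8,E_7)$ the same count gives $2 \cdot 134 - 248 = 20 > 8$.

For $(E_7,D_6)$ we have $I = \{1\}$, and we exhibit two ghosts with nonzero composite. Consider the local algebra $L = e_7\Pi e_7$. The fundamental weight at the vertex $7$ has squared length $3/2$ in $E_7$ and squared length $1$ in $D_6$. By (P2) and \eqref{eq:quotient},
\begin{align}
  \dim L = 3, \qquad \dim \left(L/e_7\cI e_7\right) = 2.
\end{align}
So $e_7\cI e_7$ is a one-dimensional ideal of $L$, and $\rad L$ annihilates it.

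By (P2), the socle of $e_7\Pi$ is a line contained in $L$. Every nonzero submodule of $e_7\Pi$ contains this line. This has two consequences. First, if $z \in \rad L$, then $z\cI e_7 = 0$, so the submodule $z\cI$ is zero. Thus $\rad L$ consists of ghosts. Second, every nonzero right ideal of $L$ contains the same line. If $(\rad L)^2$ were zero, every line in the two-dimensional space $\rad L$ would be a right ideal. So $(\rad L)^2 \neq 0$, and the ghost lemma shows that $M_7 \notin \langle G\rangle_1$.

\medskip
This covers all cases. Together with Proposition \ref{prop:upper}, it proves the following.

\begin{Theorem}
  \label{thm:time}
  Every nonzero object $G$ of $\cT$ has generation time $\left\lfloor (h-2)/(h-h_I) \right\rfloor$.
\end{Theorem}

\subsection{Orlov spectra in all dimensions}
\label{sec:all-dimensions}

We now allow $d$ to be arbitrary. Let $R^\sharp = \CC[[x_0,\ldots,x_d,z]]/(f+z^2)$, which is the simple singularity of the same type in dimension $d+1$. Since $R = R^\sharp/(z)$ is a perfect $R^\sharp$-module, restriction of scalars and the derived tensor product induce exact functors
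\begin{align}
  \Phi : \cT(R) \rightarrow \cT(R^\sharp), \qquad \Psi : \cT(R^\sharp) \rightarrow \cT(R).
\end{align}
Kn\"orrer (\cite[\S 2]{Knorrer}, see also \cite[Chapter 8]{Leuschke-Wiegand}) showed that for all objects $Y$ and $Y'$,
\begin{align}
  \label{eq:knorrer}
  \Psi\Phi(Y) \cong Y \oplus Y[1], \qquad \Phi\Psi(Y') \cong Y' \oplus Y'[1].
\end{align}

\begin{Theorem}
  \label{thm:spectra}
  For a simple singularity $R$ of any dimension, the Orlov spectrum of $\cT(R)$ is given by \eqref{eq:table}.
\end{Theorem}

\begin{proof}
  The functor $\Phi$ maps $\langle G\rangle_t$ into $\langle \Phi G\rangle_t$. By \eqref{eq:knorrer}, every object of $\cT(R^\sharp)$ is a summand of an object in its image. So $\gt(\Phi G) \leq \gt(G)$, and the same argument applies to $\Psi$. Since $G$ and $G \oplus G[1]$ have equal generation times, \eqref{eq:knorrer} shows that both functors preserve generation time. Thus $\cT(R)$ and $\cT(R^\sharp)$ have the same Orlov spectrum, and we may assume $d = 2$.

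  Every nonempty subset $I = I^*$ arises from some $G$, so it remains to list the values in Theorem \ref{thm:time}. The value $0$ comes from $I = \Delta$, and only from there.

  In type $A_n$, take $I = \{1,\ldots,s\} \cup \{n+1-s,\ldots,n\}$ with $2s \leq n-1$. This gives all the positive values of $\lfloor (n-1)/2s \rfloor$. They include $1$ when $n \geq 3$, and for $n \leq 2$ the only choice is $I = \Delta$. By \S\ref{sec:type-a} there are no other values.

  In type $D_n$, take $I = \{1,\ldots,s\}$ with $s \leq n-2$. This gives all the positive values of $\lfloor (n-2)/s \rfloor$, including $1$. By \S\ref{sec:type-d}, the only other possibility is the value $2$ for even $n$, and it already occurs for $s = (n-2)/2$.

  In type E, the value $1$ comes from $I = \Delta \setminus \{4\}$. By \S\ref{sec:type-e}, the only larger value is $2$, and it occurs exactly in types $E_7$ and $E_8$.
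\end{proof}

\begin{thebibliography}{MOV06}

\bibitem[Aus78]{Auslander-1978}
M.~Auslander, \emph{Functors and morphisms determined by objects}, Representation theory of algebras (Philadelphia, 1976), Dekker, 1978, pp.~1--244.

\bibitem[Aus86]{Auslander-1986}
M.~Auslander, \emph{Rational singularities and almost split sequences}, Trans. Amer. Math. Soc. \textbf{293} (1986), 511--531.

\bibitem[BBK02]{BBK}
S.~Brenner, M.~C.~R. Butler, and A.~D. King, \emph{Periodic algebras which are almost Koszul}, Algebr. Represent. Theory \textbf{5} (2002), 331--367.

\bibitem[BFK12]{BFK}
M.~Ballard, D.~Favero, and L.~Katzarkov, \emph{Orlov spectra: bounds and gaps}, Invent. Math. \textbf{189} (2012), 359--430.

\bibitem[BS00]{Berenstein-Sjamaar}
A.~Berenstein and R.~Sjamaar, \emph{Coadjoint orbits, moment polytopes, and the Hilbert-Mumford criterion}, J. Amer. Math. Soc. \textbf{13} (2000), 433--466.

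\bibitem[Buc21]{Buchweitz}
R.-O. Buchweitz, \emph{Maximal Cohen-Macaulay modules and Tate cohomology}, Math. Surveys Monogr., vol. 262, Amer. Math. Soc., 2021.

\bibitem[BV03]{BVdB}
A.~Bondal and M.~Van den Bergh, \emph{Generators and representability of functors in commutative and noncommutative geometry}, Mosc. Math. J. \textbf{3} (2003), 1--36.

\bibitem[CB00]{Crawley-Boevey}
W.~Crawley-Boevey, \emph{On the exceptional fibres of Kleinian singularities}, Amer. J. Math. \textbf{122} (2000), 1027--1037.

\bibitem[Ful00]{Fulton}
W.~Fulton, \emph{Eigenvalues, invariant factors, highest weights, and Schubert calculus}, Bull. Amer. Math. Soc. \textbf{37} (2000), 209--249.

\bibitem[IT]{Iima-Takahashi}
K.~Iima and R.~Takahashi, \emph{Extension-closed subcategories over hypersurfaces of finite or countable CM-representation type}, preprint.

\bibitem[Kas95]{Kashiwara}
M.~Kashiwara, \emph{On crystal bases}, Representations of groups (Banff, 1994), CMS Conf. Proc., vol.~16, Amer. Math. Soc., 1995, pp.~155--197.

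\bibitem[Kle68]{Klein}
T.~Klein, \emph{The multiplication of Schur-functions and extensions of $p$-modules}, J. London Math. Soc. \textbf{43} (1968), 280--284.

\bibitem[KM06]{Kapovich-Millson}
M.~Kapovich and J.~J. Millson, \emph{Structure of the tensor product semigroup}, Asian J. Math. \textbf{10} (2006), 493--539.

\bibitem[Kn\"o87]{Knorrer}
H.~Kn\"orrer, \emph{Cohen-Macaulay modules on hypersurface singularities I}, Invent. Math. \textbf{88} (1987), 153--164.

\bibitem[KS97]{Kashiwara-Saito}
M.~Kashiwara and Y.~Saito, \emph{Geometric construction of crystal bases}, Duke Math. J. \textbf{89} (1997), 9--36.

\bibitem[KS16]{Keller-Scherotzke}
B.~Keller and S.~Scherotzke, \emph{Graded quiver varieties and derived categories}, J. Reine Angew. Math. \textbf{713} (2016), 85--127.

\bibitem[KT99]{Knutson-Tao}
A.~Knutson and T.~Tao, \emph{The honeycomb model of $\GL_n(\CC)$ tensor products I: proof of the saturation conjecture}, J. Amer. Math. Soc. \textbf{12} (1999), 1055--1090.

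\bibitem[Lus91]{Lusztig}
G.~Lusztig, \emph{Quivers, perverse sheaves, and quantized enveloping algebras}, J. Amer. Math. Soc. \textbf{4} (1991), 365--421.

\bibitem[LW12]{Leuschke-Wiegand}
G.~J. Leuschke and R.~Wiegand, \emph{Cohen-Macaulay representations}, Math. Surveys Monogr., vol. 181, Amer. Math. Soc., 2012.

\bibitem[Mal03]{Malkin}
A.~Malkin, \emph{Tensor product varieties and crystals: the ADE case}, Duke Math. J. \textbf{116} (2003), 477--524.

\bibitem[MOV06]{MOV}
A.~Malkin, V.~Ostrik, and M.~Vybornov, \emph{Quiver varieties and Lusztig's algebra}, Adv. Math. \textbf{203} (2006), 514--536.

\bibitem[Nak01]{Nakajima}
H.~Nakajima, \emph{Quiver varieties and tensor products}, Invent. Math. \textbf{146} (2001), 399--449.

\bibitem[Ope26]{OpenAI}
OpenAI, \emph{Tensor saturation for even spin groups}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem[Orl09]{Orlov}
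D.~Orlov, \emph{Remarks on generators and dimensions of triangulated categories}, Mosc. Math. J. \textbf{9} (2009), no.~1.

\bibitem[Rou08]{Rouquier}
R.~Rouquier, \emph{Dimensions of triangulated categories}, J. K-Theory \textbf{1} (2008), 193--256.

\bibitem[RV89]{RVdB}
I.~Reiten and M.~Van den Bergh, \emph{Two-dimensional tame and maximal orders of finite representation type}, Mem. Amer. Math. Soc. \textbf{80} (1989), no.~408.

\bibitem[Tak]{Takahashi}
R.~Takahashi, \emph{Uniformly dominant local rings and Orlov spectra of singularity categories}, preprint.

\end{thebibliography}

\end{document}
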